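# A Lefschetz–Kirillov index theorem for quantized symplectic supermanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superalgebraic index theorem of Engeli and Amabel computes the supertrace of one element, the odd volume element, in a Fedosov quantization of a symplectic supermanifold. We prove a fixed point formula of which this is the case of the parity automorphism. The formula holds for all invariant idempotents and periodic cyclic classes. It is equivariant for every Hamiltonian Lie superalgebra preserving the quantization data, including its odd part. We also settle a question of Willwacher: the Weyl–Clifford algebra of dimension $2n|m$ has an $\mathfrak{osp}$-basic generator of Hochschild cohomology if and only if $n=0$ or $m\le1$.

## 1. Introduction

### Known results

Let $\mathcal M$ be a compact symplectic supermanifold of dimension $2n|m$, with reduced manifold $M$ and oriented odd bundle $E$. A Fedosov quantization with Weyl curvature $\Omega$ has a normalized supertrace $\operatorname{Str}$. Engeli [E], for split signature, and Amabel [A1], for every signature, computed its value on the volume element $\Theta$. Up to a sign that depends on the normalization, their result is

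$$\operatorname{Str}\Theta=(-\hbar)^n\int_M\widehat A(M)\,{\det}^{1/2}\cosh(S/2)\,e^{-\Omega/\hbar},\tag{1}$$

where $S$ is the curvature of $E$. We write characteristic forms without factors of $2\pi i$. To my knowledge, (1) is the best previous algebraic index theorem for supermanifolds.

For ordinary manifolds more is known. Fedosov [F1] and Nest–Tsygan [NT] treat K-theory and cyclic classes; see also [FFS, PPT2, W]. There are fixed point formulas for compact groups [F2] and for orbifolds [PPT1, PPT2], and a theorem for crossed products by discrete groups [GKN].

The proof of (1) uses a Hochschild cocycle that is invariant under $\mathfrak{sp}\oplus\mathfrak{so}$ but not under $\mathfrak{osp}$, so it does not respect odd symmetries. Willwacher [W, Appendix E] constructed an improper $\mathfrak{osp}$-basic cyclic cocycle, and left open whether a Hochschild one exists.

### What is new

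Let $g$ be a symmetry with nondegenerate fixed locus $\mathcal Z$ and normal bundle $N$. Let $X$ be the generic element of a Lie superalgebra of Hamiltonian symmetries commuting with $g$, with quantum moment map $\hat\mu$. Let $P$ be an invariant idempotent with symbol bundle $\mathcal E_P$. Theorem A states that

$$\operatorname{Str}_g\big(Pe^{\hat\mu}\big)=\oint_{\mathcal Z}
\operatorname{Ber}^{1/2}_{T\mathcal Z}\!\Big(\frac{R^X/2}{\sinh (R^X/2)}\Big)\,
\operatorname{Ber}^{-1/2}_{N}\!\Big(\frac{1-ge^{R^X}}{1-g}\Big)\,
\operatorname{ch}_g(\mathcal E_P,X)\,e^{-\Omega^X/\hbar}.\tag{2}$$

- Formula (1) is the case $g=\text{parity}$, $X=0$, $P=1$.
- The element $X$ may have odd components. There are examples where (2) vanishes on the even subalgebra and is nevertheless nonzero (§6.3).
- The symmetries must preserve the connection data, but need not lie in a compact group. I do not know a previous statement in this generality even for $m=0$.
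- Theorem B refines (2) to a local statement about all periodic cyclic chains of the invariant subalgebra.
- Theorem C answers Willwacher's question. In particular, the cocycle used in [E, A1] cannot in general be made $\mathfrak{osp}$-invariant.

We do not treat crossed products or general orbifolds.

The proof replaces the Hochschild cocycle by the Chern character of a superconnection. The tools are Quillen's transgression [Q], the JLO formula [JLO], and a super version of the Mathai–Quillen computation [MQ]. Related ideas appear in the quantum mechanical proofs [GLL, GLX] and in Perrot's algebraic JLO formula [P]. No earlier index theorem is used.

## 2. Setting and statements

Supermanifolds are smooth and real, and functions are complex valued. The sign rule refers to total parity, $d$ is odd, and $[\ ,\ ]$ is the supercommutator. Multilinear identities are written for even arguments, which may contain auxiliary Grassmann parameters. This determines all other signs (the even rules principle [DM]).

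### 2.1 Fedosov algebras

Let $(V,\langle\ ,\ \rangle)$ be a symplectic super vector space. Grade $S(V)[\hbar^{\pm1}]$ by $\deg V=1$ and $\deg\hbar=2$. Its completion $W(V)$ consists of the series whose degrees are bounded below and whose homogeneous parts are polynomials. Juxtaposition denotes the Moyal product, determined by

$$e^ue^v=e^{\hbar\langle u,v\rangle/2}e^{u+v}\qquad(u,v\in V).$$

A dot denotes the undeformed product. For $Y\in\mathfrak{osp}(V)$, let $q(Y)\in\hbar^{-1}S^2V$ be the element with $[q(Y),v]=Yv$. Recall that $\operatorname{str}Y=0$.

Let $(\mathcal M,\omega)$ be a supermanifold with an even symplectic form of any signature. Let $\vartheta=\sum dx^a\otimes\partial_a$ be the soldering form. Give $T\mathcal M$ the bilinear form for which $\vartheta^2=\hbar\omega$. For a super vector bundle $\mathcal E$ put

$$\mathcal W=W(T\mathcal M)\otimes\operatorname{End}\mathcal E,\qquad \mathfrak w=\mathcal W^++\hbar^{-1}W^+(T\mathcal M)\otimes1,$$

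where $+$ means that no negative powers of $\hbar$ occur.

Let $\nabla$ denote a torsion-free symplectic connection together with a connection on $\mathcal E$. Write $R$ and $R_{\mathcal E}$ for the curvatures, and put $\mathsf R=q(R)+R_{\mathcal E}$. A *Fedosov connection* is an operator

$$D=\nabla+[\gamma,\cdot],\qquad\gamma=-\vartheta/\hbar+r,\qquad\text{with}\qquad \mathsf R+\nabla\gamma+\gamma^2=\Omega/\hbar .$$

Here $r$ is an odd $\mathfrak w$-valued 1-form of Weyl degree $\ge0$, and $\Omega=\omega+O(\hbar)$ is a closed scalar 2-form. The quantized algebra $A$ is the algebra of $D$-flat sections of $\mathcal W^+$.

We use two standard facts ([F1]; see [B, A2] for supermanifolds). First, every $\nabla$ and $\Omega$ determine a canonical $r$. Second, setting the fibre variables to zero is an isomorphism of sheaves $A\to\operatorname{End}\mathcal E[[\hbar]]$. The degree zero part $\bar f\in\Gamma(\operatorname{End}\mathcal E)$ of $f\in A$ is its *symbol*.

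A *gauge transformation* is conjugation by a convergent product of elements $e^h$, where $h$ is an even section of $\mathfrak w$ of positive degree. On a small Darboux chart, such a transformation identifies $A$ with the Moyal algebra of the chart; we recall the proof in §5. A supertrace is *normalized* if it equals $\int\operatorname{str}f\ \mathrm{vol}$ in every such trivialization, where $\mathrm{vol}$ is the coordinate Berezin volume. By a partition of unity there is at most one.

### 2.2 Symmetries

Fix the following data.

1. An automorphism $g$ of $(\mathcal M,\mathcal E)$ preserving $\omega$, $\nabla$ and $r$.
2. A closed sub-supermanifold $\mathcal Z$, fixed pointwise by $g$, such that $T\mathcal M|_{\mathcal Z}=T\mathcal Z\oplus N$, where $N$ is $g$-stable and $1-g$ is invertible on $N$. We also fix an orientation of the odd tangent bundle of $\mathcal Z$.
3. Finitely many even or odd vector fields $X_i$, lifted to $\mathcal E$, that commute with $g$ and preserve $\omega$, $\nabla$ and $r$. Put $X=\sum t^iX_i$, where $t^i$ is a formal variable of the same parity as $X_i$.
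4. An even element $\mu=\sum t^i\mu_i$, with $\mu_i\in C^\infty(\mathcal M)[[\hbar]]$, such that $d\mu+\iota_X\Omega=0$.

For the canonical $r$, invariance of $r$ follows from invariance of $\nabla$ and $\Omega$. The choices $g=1$, $\mathcal Z=\mathcal M$ and $X=0$ are allowed.

The action of $g$ on $T\mathcal M|_{\mathcal Z}$ is symplectic and parallel. Hence the splitting in item 2 is orthogonal and parallel, $\mathcal Z$ is symplectic, and $X$ is tangent to $\mathcal Z$. Put

$$d^X=d+\iota_X,\qquad\nabla^X=\nabla+\iota_X,\qquad\Omega^X=\Omega+\mu,\qquad R^X=(\nabla^X)^2-L_X.$$

Define $R^X_{\mathcal E}$ in the same way, and put $\mathsf R^X=q(R^X)+R^X_{\mathcal E}$. Then $d^X\Omega^X=0$ and $\nabla^X\mathsf R^X=0$. For an odd $\beta$ with $L_X\beta=0$, put $F_\beta=\mathsf R^X+\nabla^X\beta+\beta^2$. The usual curvature identities read

$$(\nabla^X+\operatorname{ad}\beta)^2=L_X+\operatorname{ad}F_\beta,\qquad(\nabla^X+\operatorname{ad}\beta)F_\beta=0.\tag{3}$$

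Define the 0-form $\hat\mu$ by

$$F_\gamma=\Omega^X/\hbar+\hat\mu,\qquad\text{that is,}\qquad\hat\mu=-\mu/\hbar+\iota_X\gamma+\mathsf R^X-\mathsf R.\tag{4}$$

By (3), $D\hat\mu=0$ and $[\hat\mu,f]=-L_Xf$ for $f\in A$. Thus $\hat\mu$ is the quantum moment map. Let $A^{\rm inv}\subset A$ be the subalgebra of elements fixed by $g$ and killed by $L_X$.

Write $\widehat A_g(X)$ for the product of the two Berezinians in (2), where $\operatorname{Ber}^{\pm1/2}=\exp(\pm\frac12\operatorname{str}\log)$. Put $\operatorname{ch}_g(\mathcal E,X)=\operatorname{str}(ge^{R^X_{\mathcal E}})$. For an even idempotent $P\in A^{\rm inv}$, let $\mathcal E_P=\operatorname{im}\bar P$, with the projected connection. Matrices over $A$ are included by enlarging $\mathcal E$.

### 2.3 Integration

Let $Q$ be a nondegenerate even quadratic form in finitely many even and odd variables $z$. The *formal Gaussian integral* is the unique $\mathbb C[\hbar^{\pm1}]$-linear functional $I$ on $\mathbb C[\hbar^{\pm1}][z]\,e^{Q/\hbar}$ that kills all partial derivatives and has $I(e^{Q/\hbar})=1$. It is given by Wick's formula. It is invariant under linear changes of variables and satisfies Fubini's theorem for orthogonal sums. It preserves degree when $\deg z=1$, so it extends to completions.

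Put $\deg dx^a=1$ and $\deg t^i=3$. From now on, forms have coefficients in $\mathbb C[\hbar^{\pm1}][t]$ and are completed by total degree.

Darboux charts exist [Ko]. The Jacobians between oriented Darboux charts of $\mathcal Z$ are orthosymplectic with Berezinian $1$, so these charts define a global Berezin volume $\mathrm{vol}$. In such a chart, $\omega$ is a constant quadratic form in the variables $dx^a$. For a compactly supported form $\alpha$ define

$$\oint_{\mathcal Z}\alpha\,e^{-\omega/\hbar}=\int_{\mathcal Z}I_{dx}\big(\alpha\,e^{-\omega/\hbar}\big)\,\mathrm{vol}\ \in\ \mathbb C((\hbar))[[t]].$$

This is a formal version of the Bernstein–Leites integral. It applies to (2), because $(\Omega^X-\omega)/\hbar$ has positive degree.

Stokes' formula $\oint d^X(\cdot)=0$ holds: in a chart, $d$ is a total derivative in the $x^a$ and $\iota_X$ is a total derivative in the $dx^a$. If $\mathcal Z$ is an ordinary manifold of dimension $2k$, then $I_{dx}$ takes the top coefficient and divides it by that of $e^{-\omega/\hbar}$. In that case

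$$\oint_{\mathcal Z}=(-\hbar)^k\int_{\mathcal Z}.\tag{5}$$

### 2.4 The theorems

**Theorem A.** Formula (12) below defines a $\mathbb C[[\hbar]]$-valued functional $\operatorname{Str}_g$ on the elements of $A$ whose support meets $\mathcal Z$ in a compact set.

**(a)** It is a twisted supertrace with the expected leading term:
$$\operatorname{Str}_g(f_1f_2)=(-1)^{|f_1||f_2|}\operatorname{Str}_g(f_2\,g(f_1)),\qquad\operatorname{Str}_gf=\int_{\mathcal Z}\operatorname{str}(g\bar f)\,\mathrm{vol}+O(\hbar).$$
For $g=1$ and $\mathcal Z=\mathcal M$ it is the normalized supertrace.

**(b)** If $\mathcal Z$ is compact, then (2) holds for every even idempotent $P\in A^{\rm inv}$. For arbitrary $\mathcal Z$, it holds for a compactly supported difference $P_0-P_1$ of two such idempotents, with the difference of the Chern characters on the right.

For the cyclic version, consider the normalized chains $\prod_k A^{\rm inv}\otimes(A^{\rm inv}/\mathbb C)^{\otimes k}$ over $\mathbb C$. Give them the differential $B-b$, where $b$ and $B$ are the Hochschild and Connes operators. Let $\Delta^k=\{s_j\ge0,\ \sum_{j=0}^k s_j=1\}$, with the measure of volume $1/k!$. The classical character of symbols is

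$$\chi_{\rm cl}(f_0\otimes\dots\otimes f_k)=\int_{\Delta^k}\operatorname{str}\big(g\,\bar f_0\,e^{s_0R^X_{\mathcal E}}\,\nabla\bar f_1\,e^{s_1R^X_{\mathcal E}}\cdots\nabla\bar f_k\,e^{s_kR^X_{\mathcal E}}\big)\,ds .$$

**Theorem B.**

**(a)** Formula (9) below defines a map $\chi$ from chains to forms on $\mathcal Z$ such that $d^X\chi=\chi(B-b)$. There is a map $H$ with
$$\chi-\widehat A_g(X)\,\chi_{\rm cl}=d^XH+H(B-b).$$
Both $\chi$ and $H$ are local: their values near a point depend only on the germs of the $f_j$ at that point.

**(b)** Let $\alpha$ be a compactly supported $d^X$-closed form on $\mathcal Z$ of form degree at most $p$. Then $\tau_\alpha(c)=\oint\chi(c)\,\alpha\,e^{-\Omega^X/\hbar}$ is a cocycle whose components vanish for $k>p$. On every cycle $c$,
$$\tau_\alpha(c)=\oint_{\mathcal Z}\widehat A_g(X)\,\chi_{\rm cl}(c)\,\alpha\,e^{-\Omega^X/\hbar}.$$
If $\mathcal Z$ is compact, then $\tau_1(c)=\operatorname{Str}_g(c_0e^{\hat\mu})$, where $c_0$ is the component of $c$ with $k=0$.

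Finally, let $\mathsf W$ be the polynomial Weyl–Clifford algebra of $V=\mathbb C^{2n|m}$ at $\hbar=1$. Following [FFS, W], call a normalized Hochschild cocycle $\tau$ *basic* if $\tau\circ\iota_a=0$ for all $a\in S^2V\cong\mathfrak{osp}(V)$, where

$$\iota_a(a_0\otimes\dots\otimes a_k)=\sum_{j=0}^k(-1)^j\,a_0\otimes\dots\otimes a_j\otimes a\otimes a_{j+1}\otimes\dots\otimes a_k .$$

Basic cocycles are $\mathfrak{osp}(V)$-invariant, by Cartan's formula.

**Theorem C.** The one-dimensional space $HH^{2n}(\mathsf W,\mathsf W^*)$ has a generator represented by a basic cocycle if and only if $n=0$ or $m\le1$. If $n\ge1$ and $m\ge2$, every $\mathfrak{osp}(V)$-invariant normalized $2n$-cocycle is a coboundary.

## 3. A Gaussian trace on the Weyl bundle

Pull everything back to $\mathcal Z$. Then $\mathcal W$ is the completed tensor product of $W(T\mathcal Z)$, $W(N)$ and $\operatorname{End}\mathcal E$.

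### 3.1 The normal directions

The Cayley transform $C=(1+g)(1-g)^{-1}$ lies in $\mathfrak{osp}(N)$, so $\langle Cu,v\rangle$ is symmetric in $u,v$. Define a degree-preserving functional on $W(N)$ by

$$\operatorname{tr}_g(e^u)=\exp\big(-\tfrac\hbar4\langle Cu,u\rangle\big).$$

The Moyal formula gives

$$v\,e^u-e^u\,(gv)=\big((1-g)v+\tfrac\hbar2\langle(1+g)v,u\rangle\big)\cdot e^u .$$

Differentiating the definition of $\operatorname{tr}_g$ in the direction $(1-g)v$ shows that $\operatorname{tr}_g$ kills the right side. Since $N$ generates $W(N)$, we get $\operatorname{tr}_g(aa')=\operatorname{tr}_g(a'g(a))$ for all $a,a'$.

Extend $\operatorname{tr}_g$ to $W(N)\otimes\operatorname{End}\mathcal E$ by using $\operatorname{str}(g\,\cdot)$ on the second factor. It satisfies the same identity, and it is parallel.

### 3.2 The tangent directions

Let $y_a$ be a local symplectic frame of $T\mathcal Z$, regarded as generators of $W(T\mathcal Z)$. Introduce scalar variables $\psi^a,\xi^a$ of degree one. Their parities and transformation laws are chosen so that

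$$\psi=\sum\psi^ay_a\ \ (\text{odd}),\qquad\xi=\sum\xi^ay_a\ \ (\text{even})$$

are globally defined. Let $\mathcal P$ be the algebra of $\mathcal W$-valued forms with these variables adjoined, completed by total degree. Extend $L_X$ and $\nabla^X$ to $\mathcal P$ by

$$L_X\psi=L_X\xi=0,\qquad\nabla^X\psi=\xi,\qquad\nabla^X\xi=R^X\psi .$$

The identities (3) remain valid. Geometrically, $\psi$ is the tautological section over $\Pi T\mathcal Z$, and $\xi$ is its covariant derivative.

Put

$$\mathbb F_0=\xi/\hbar+\psi^2/\hbar^2,\qquad\mathcal P_s=\mathcal P\cdot e^{s\mathbb F_0}\quad(s\in\mathbb R).$$

Exponentials of this kind are formal power series in $dx^a,\psi^a,\xi^a,t^i$. The element $\psi^2$ is a scalar, and $\hbar\mathbb F_0$ is a nondegenerate quadratic form in $(y_a,\xi^a,\psi^a)$.

The operator $\mathsf v=\operatorname{ad}\mathbb F_0$ is a vector field in the $y$-directions, with coefficients linear in the $\xi^a$ and independent of $y$. It preserves degree and is nilpotent on each polynomial. The Moyal formula gives

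$$p\,e^{s\mathbb F_0}=(e^{-s\mathsf v/2}p)\cdot e^{s\mathbb F_0},\qquad e^{s\mathbb F_0}p=(e^{s\mathsf v}p)\,e^{s\mathbb F_0}.\tag{6}$$

Hence $\mathcal P_s\mathcal P_{s'}\subset\mathcal P_{s+s'}$. If $K\in\mathcal P$ is even and of positive degree, then $e^{s(\mathbb F_0+K)}\in\mathcal P_s$ for $s\geq 0$, by the Dyson series

$$e^{s(\mathbb F_0+K)}=\sum_k\int_{0\le s_1\le\dots\le s_k\le s}(e^{s_1\mathsf v}K)\cdots(e^{s_k\mathsf v}K)\,ds_1\cdots ds_k\ e^{s\mathbb F_0}.\tag{7}$$

Define a degree-preserving map from $\mathcal P_1$ to forms on $\mathcal Z$ by

$$\mathrm T=I_{y,\xi,\psi}\circ\operatorname{tr}_g .$$

It does not depend on the frame.

**Lemma 1.**

1. $\mathrm T(aa')=\mathrm T(a'g(a))$ for $a\in\mathcal P_s$ and $a'\in\mathcal P_{1-s}$.
2. $\mathrm T\nabla^X=d^X\mathrm T$.
3. $\mathrm T$ is invariant under a substitution $\xi^a\mapsto\xi^a+c^a$, if the scalars $c^a$ have degree $\ge2$ and do not depend on $\xi$.
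4. If $a$ does not depend on $\psi$ or $\xi$, then $\mathrm T(a\,e^{\mathbb F_0})=\operatorname{tr}_g(a|_{y=0})$.

*Proof.* (1) The set of $a$ for which the identity holds for all $a'$ is closed under products. It contains the scalars and $W(N)\otimes\operatorname{End}\mathcal E$. It contains each $y_a$, because $[y_a,\cdot]$ is a $y$-derivative. It contains $e^{s\mathbb F_0}$, because conjugation by this element is $e^{s\mathsf v}$, which differs from the identity by $y$-derivatives. Linearity and continuity finish the proof.

(2) The functional $\operatorname{tr}_g$ is parallel. After applying it, $\nabla^X$ is locally the sum of $d^X$, acting on coefficients, and a linear vector field in $(y,\xi,\psi)$. The diagonal blocks of this vector field are given by the connection matrix, which has supertrace zero. So the vector field is divergence free, and $I$ kills its image.

(3) This follows from Taylor's formula, which converges because $\sum c^a\partial/\partial\xi^a$ raises degree.

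(4) By (6), $a\,e^{\mathbb F_0}$ and $a\cdot e^{\mathbb F_0}$ differ by $y$-derivatives. Every term of $a\cdot e^{\mathbb F_0}$ with a factor $y_a$ is a $\xi$-derivative. ∎

**Lemma 2.** For every $\operatorname{End}\mathcal E$-valued form $a$,
$$\mathrm T\big(a\,e^{\mathbb F_0+q(R^X)}\big)=\widehat A_g(X)\operatorname{str}(ga).$$

*Proof.* We start with a general identity. Suppose a functional $\ell$ on $W(V)$ satisfies $\ell(vu)=\ell(u\,Gv)$ for $u,v\in V$, where $1-G$ is invertible. Expanding the two Moyal products gives

$$\ell(u\cdot(1-G)v)=-\tfrac\hbar2\langle(1+G)v,u\rangle\,\ell(1).$$

It follows that

$$\ell(q(Y))=\tfrac14\operatorname{str}\Big(Y\,\frac{1+G}{1-G}\Big)\,\ell(1)\qquad(Y\in\mathfrak{osp}(V)).\tag{8}$$

Indeed, by polarization it suffices to take $q(Y)=u^2/\hbar$. Then $Yv=2\langle u,v\rangle u$, and both sides equal $-\frac12\big\langle\frac{1+G}{1-G}u,u\big\rangle\ell(1)$.

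The left side of the lemma is the product of $\operatorname{str}(ga)$, a normal factor and a tangent factor. The $\psi$-integral contributes $1$.

*The normal factor.* Let $Y=R^X|_N$, which commutes with $g$, and put $\zeta(s)=\operatorname{tr}_ge^{sq(Y)}$. The functional $\operatorname{tr}_g(e^{sq(Y)}\,\cdot\,)$ satisfies the hypothesis of (8) with $G=ge^{sY}$. Using $\operatorname{str}Y=0$, we obtain

$$\frac{\zeta'}{\zeta}=\tfrac12\operatorname{str}\frac{Yge^{sY}}{1-ge^{sY}}=-\tfrac12\frac d{ds}\operatorname{str}\log\frac{1-ge^{sY}}{1-g}.$$

Since $\zeta(0)=1$, the value $\zeta(1)$ is the second Berezinian in (2).

*The tangent factor.* Let $Y=sR^X|_{T\mathcal Z}$ and $K=q(Y)+\xi/\hbar$. Put $\ell(a)=I_{y,\xi}(ae^K)$ and $\zeta(s)=\ell(1)$. The power series

$$J=\frac{e^Y-1}{Y},\qquad J_2=\frac{J-1}{Y}$$

are invertible. From $[K,v]=Yv+\langle\xi,v\rangle$ and Duhamel's formula we get

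$$e^Kv=(e^Yv+\langle\xi,Jv\rangle)\,e^K,\qquad\hbar\,\partial_we^K=(Jw+\langle\xi,J_2w\rangle)\,e^K,$$

where $\partial_w$ differentiates $\xi$ in the direction $w$.

Take $w=J_2^{-1}Jv$ and subtract the two equations. Multiply on the left by $u$ and apply $I_{y,\xi}$. This functional kills $\partial_w$, and it is a trace by the proof of Lemma 1(1). The result is

$$\ell(vu)=\ell(u\,Gv),\qquad G=e^Y-J^2J_2^{-1}.$$

Here $1-G=JJ_2^{-1}$ is invertible, and $Y\frac{1+G}{1-G}=2-Y\coth(Y/2)$. Duhamel's formula and (8) now give

$$s\,\frac{\zeta'}{\zeta}=\frac{\ell(q(Y))}{\ell(1)}=\tfrac12\operatorname{str}\Big(1-\frac Y2\coth\frac Y2\Big)=s\frac d{ds}\ \tfrac12\operatorname{str}\log\frac{Y/2}{\sinh(Y/2)}.$$

Since $\zeta(0)=1$, the value $\zeta(1)$ is the first Berezinian in (2). ∎

## 4. Proof of Theorem B(a)

Put

$$\beta=\psi/\hbar+r,\qquad\mathbb A=\nabla^X+\operatorname{ad}\beta,\qquad\mathbb F=F_\beta .$$

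The difference $\mathbb F-\mathbb F_0$ has positive degree. On $g$-invariant elements $\mathrm T$ is a trace, and $\mathrm T\mathbb A=d^X\mathrm T$ by Lemma 1. By (3), $\mathbb A\mathbb F=0$ and $\mathbb A^2f=[\mathbb F,f]$ for $f\in A^{\rm inv}$. Write

$$\langle\!\langle a_0,\dots,a_k\rangle\!\rangle=\int_{\Delta^k}\mathrm T\big(a_0e^{s_0\mathbb F}\cdots a_ke^{s_k\mathbb F}\big)\,ds$$

and define

$$\chi(f_0\otimes\dots\otimes f_k)=\langle\!\langle f_0,\mathbb Af_1,\dots,\mathbb Af_k\rangle\!\rangle.\tag{9}$$

Each $\mathbb Af_j$ has positive degree, because $\bar f_j$ commutes with $\psi$. So (9) has degree at least $k$, and $\chi$ converges on infinite chains.

**The chain map property.** This is the JLO computation. We have

$$d^X\chi=\langle\!\langle\mathbb Af_0,\dots,\mathbb Af_k\rangle\!\rangle+\sum_{j=1}^k(-1)^{j-1}\langle\!\langle f_0,\mathbb Af_1,\dots,[\mathbb F,f_j],\dots,\mathbb Af_k\rangle\!\rangle .$$

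Inserting $1$ after the $j$-th entry of a bracket multiplies its integrand by $s_j$. Since $\sum s_j=1$, cyclicity shows that the first term is $\chi B$. In the sum, use

$$\int_0^se^{s'\mathbb F}[\mathbb F,f]\,e^{(s-s')\mathbb F}ds'=e^{s\mathbb F}f-fe^{s\mathbb F}.\tag{10}$$

Adjacent terms combine by the Leibniz rule $\mathbb A(f_jf_{j+1})=(\mathbb Af_j)f_{j+1}+f_j\mathbb Af_{j+1}$. The two remaining terms are

$$-\langle\!\langle f_0f_1,\mathbb Af_2,\dots,\mathbb Af_k\rangle\!\rangle\quad\text{and}\quad(-1)^{k-1}\langle\!\langle f_kf_0,\mathbb Af_1,\dots,\mathbb Af_{k-1}\rangle\!\rangle .$$

So the sum is $-\chi b$, and $d^X\chi=\chi(B-b)$.

**The homotopy.** For $\lambda\in[0,1]$ put

$$\beta_\lambda=\psi/\hbar+\lambda r,\qquad\rho_\lambda(f)=\sum_{j\ge0}\lambda^jf_{(j)},$$

where $f_{(j)}$ is the part of $f$ of Weyl degree $j$. The Moyal product is graded, and the symmetries preserve the grading. Hence $\rho_\lambda$ is a unital $\mathbb C$-algebra homomorphism from $A^{\rm inv}$ to the invariant sections of $\mathcal W^+$.

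The computation above did not use flatness of the $f_j$. It therefore applies on $\mathcal Z\times[0,1]$, with $\beta_\lambda$ and $\rho_\lambda(f_j)$ in place of $\beta$ and $f_j$. Write the resulting chain map as $\chi_\lambda+d\lambda\,H_\lambda$. The $d\lambda$-component of the chain map identity is

$$\partial_\lambda\chi_\lambda=d^XH_\lambda+H_\lambda(B-b).$$

At $\lambda=1$ we recover $\chi$. At $\lambda=0$ the curvature is $\mathbb F_0+q(R^X)+R^X_{\mathcal E}$, and the entries of the bracket are $\bar f_0,\nabla\bar f_1,\dots,\nabla\bar f_k$. These entries and $R^X_{\mathcal E}$ commute with $\mathbb F_0+q(R^X)$. So Lemma 2 gives $\chi_0=\widehat A_g(X)\chi_{\rm cl}$.

Take $H=\int_0^1H_\lambda\,d\lambda$. Locality is clear from the formulas. ∎

## 5. Proofs of Theorems A and B(b)

Put $\eta=\psi+\vartheta$, so that $\beta=\gamma+\eta/\hbar$. Since $\nabla\vartheta=0$ and $\iota_X\vartheta=X$, equation (4) gives

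$$\mathbb F=\Omega^X/\hbar+\hat\mu+X/\hbar+\mathbb G,\qquad\mathbb G=\xi/\hbar+[\gamma,\eta]/\hbar+\eta^2/\hbar^2.\tag{11}$$

We can write $\mathbb G=\mathbb G_0+[r,\eta]/\hbar$, where

$$\mathbb G_0=\xi/\hbar+(\eta^2-[\vartheta,\eta])/\hbar^2=\mathbb F_0-\omega/\hbar .$$

Thus $e^{\mathbb G}\in\mathcal P_1e^{-\omega/\hbar}$. Extend $\mathrm T$ linearly over the scalar factor $e^{-\omega/\hbar}$, and define

$$\operatorname{Str}_gf=\oint_{\mathcal Z}\mathrm T\big(f\,e^{\mathbb G}\big).\tag{12}$$

Put $\partial=[\eta,\cdot]/\hbar$ and $\mathbb D=D+\partial$. This is the operator $\mathbb A$ for $X=0$. Therefore

$$\mathbb D\mathbb G=0,\qquad\mathbb D^2=\operatorname{ad}\mathbb G,\qquad\oint\mathrm T\,\mathbb D(\cdot)=0.\tag{13}$$

For a flat section $f$ we have $\mathbb Af=\mathbb Df=\partial f$. In the following lemmas, the integrands are assumed to have compact support.

### 5.1 A vanishing lemma

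Use $\eta^a=\psi^a+dx^a$ and $dx^a$ as independent variables. Give $\eta^a$ *charge* $+1$, give $dx^a$ charge $-1$, and give everything else charge $0$. Then $\mathbb G$ has charge $0$, and $\partial$ raises charge by one.

**Lemma 3.** Let $a_0,\dots,a_k\in\mathcal P$ have charges with positive sum, and let $s\in\Delta^k$. Then
$$I_{dx}\,\mathrm T\big(a_0e^{s_0\mathbb G}\cdots a_ke^{s_k\mathbb G}\big)=0.$$

*Proof.* The operator $\mathsf v$ preserves charge, and $[r,\eta]$ has charge zero. By (6) and (7), the product equals $p\cdot e^{\mathbb G_0}$, where every monomial of $p$ contains more variables $\eta^a$ than variables $dx^a$.

The joint Gaussian integral kills derivatives in the $dx^a$ at fixed $\eta$. These variables enter $\mathbb G_0$ only through the nondegenerate pairing $[\vartheta,\eta]$. So $\eta^ae^{\mathbb G_0}$ is $\hbar$ times a constant linear combination of such derivatives of $e^{\mathbb G_0}$.

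Integration by parts therefore removes one $\eta$ and one $dx$ from a monomial, and gives zero if the monomial has no $dx$. The $dx$'s run out first. ∎

**Lemma 4.** For flat sections $f_0,\dots,f_k$ and $s\in\Delta^k$,
$$\oint\mathrm T\big(f_0e^{s_0\mathbb G}\cdots f_ke^{s_k\mathbb G}\big)=\operatorname{Str}_g(f_0\cdots f_k).$$

*Proof.* Applying $\partial/\partial s_{j-1}-\partial/\partial s_j$ to the left side replaces $f_j$ by $[\mathbb G,f_j]=\mathbb D\partial f_j$. Integrate by parts using (13). Each resulting term contains $\partial f_j$ and one further factor $\partial f_i$. It has charge $2$, so it vanishes by Lemma 3. The left side is therefore constant on $\Delta^k$. Evaluate it at $s_k=1$. ∎

### 5.2 Independence of choices

**Lemma 5.** The functional (12) is unchanged by each of the following operations:

1. adding a scalar 1-form to $r$;
2. writing the same $D$ in terms of another $g$-invariant connection $\nabla'$;
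3. applying to both $D$ and $f$ a gauge transformation built from $g$-invariant sections $h$.

*Proof.* The first operation does not change $\mathbb G$.

For the second, let $\nabla-\nabla'=\Gamma$ on $T\mathcal M$. Then $[\gamma,\eta]$ changes by $\Gamma\eta$. This amounts to the substitution $\xi\mapsto\xi+\Gamma\eta$, so Lemma 1(3) applies.

For the third, by continuity it suffices to differentiate along a path $e^{\lambda h}$. Along this path $\dot f=[h,f]$ and $\dot\gamma=-Dh$, so $\dot{\mathbb G}=-\partial Dh$. Since

$$[\mathbb G,h]=\mathbb D^2h=\partial Dh+\mathbb D\partial h,$$

we have $\dot{\mathbb G}=[h,\mathbb G]+\mathbb D\partial h$. Hence

$$\frac d{d\lambda}\big(fe^{\mathbb G}\big)=[h,fe^{\mathbb G}]+\int_0^1fe^{s\mathbb G}(\mathbb D\partial h)\,e^{(1-s)\mathbb G}ds.$$

The map $\mathrm T$ kills the first term. After integration by parts, the second term contains $\partial f$ and $\partial h$, so it vanishes by Lemma 3. ∎

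### 5.3 Proof of Theorem A(a)

Lemmas 1(1) and 4 give

$$\operatorname{Str}_g(f_1f_2)=\oint\mathrm T\big(f_2\,e^{\mathbb G}g(f_1)\big)=\operatorname{Str}_g(f_2\,g(f_1)).$$

The series (12) has degree $\ge0$, so it lies in $\mathbb C[[\hbar]]$. Its degree zero part is $\oint\mathrm T(\bar fe^{\mathbb G_0})=\int\operatorname{str}(g\bar f)\,\mathrm{vol}$.

Now let $g=1$, and work on a contractible Darboux chart with $\mathcal E$ trivialized. By Lemma 5(2) we may take $\nabla=d$. By Lemma 5(1) and the Poincaré lemma we may take $\Omega=\omega$. With $\delta=[\vartheta,\cdot]/\hbar$, the curvature equation becomes

$$\delta r=dr+r^2 .$$

The lowest part $r_{(j)}$ of $r$ is thus $\delta$-closed. The operator $\delta$ is the fibrewise de Rham differential, so $r_{(j)}=\delta h$ for a section $h$ of $\mathfrak w$ of degree $j+1$. Conjugation by $e^{-h}$ removes $r_{(j)}$. Iterating gives $D=d-\delta$, whose flat sections are the Taylor expansions of functions, with the Moyal product.

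In any such trivialization $\mathbb G=\mathbb G_0$. Lemmas 5 and 1(4) then give $\operatorname{Str}_1f=\int\operatorname{str}f\ \mathrm{vol}$. ∎

### 5.4 Proof of Theorem B(b)

The cocycle property and the formula on cycles follow from Theorem B(a) and Stokes' formula.

By Lemma 1(3), we can remove the term $X/\hbar$ from (11) by a shift of $\xi$. This gives

$$\chi(f_0\otimes\dots\otimes f_k)\,e^{-\Omega^X/\hbar}=\int_{\Delta^k}\mathrm T\big(f_0\,e^{s_0(\mathbb G+\hat\mu)}\,\partial f_1\cdots\partial f_k\,e^{s_k(\mathbb G+\hat\mu)}\big)\,ds.\tag{14}$$

Expand in $\hat\mu$, which has charge zero. After multiplication by $\alpha$, every term has charge at least $k-p$. So $\tau_\alpha$ vanishes for $k>p$, by Lemma 3.

For $k=0$, the Dyson expansion and Lemma 4 give

$$\oint\chi(f)\,e^{-\Omega^X/\hbar}=\sum_j\int_{\Delta^j}\oint\mathrm T\big(fe^{s_0\mathbb G}\hat\mu\,e^{s_1\mathbb G}\cdots\hat\mu\,e^{s_j\mathbb G}\big)\,ds=\sum_j\frac{\operatorname{Str}_g(f\hat\mu^j)}{j!}.\tag{15}$$

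This is the formula for $\tau_1$. ∎

### 5.5 Proof of Theorem A(b)

Apply Theorem B(b) with $\alpha=1$ to the Chern character cycle. For the differential $B-b$ this cycle is

$$c(P)=P+\sum_{j\ge1}\frac{(2j)!}{j!}\,(P-\tfrac12)\otimes P^{\otimes2j}.$$

It remains to identify $\chi_{\rm cl}(c(P))$. Deform the connection on $\mathcal E$ linearly to the invariant connection $\bar P\nabla\bar P+(1-\bar P)\nabla(1-\bar P)$. The argument of §4, with $\operatorname{str}(g\,\cdot)$ in place of $\mathrm T$, shows that $\chi_{\rm cl}(c(P))$ changes by $d^X$ of a local expression.

For the new connection $\nabla\bar P=0$. Only the term with $k=0$ remains, and it equals $\operatorname{ch}_g(\mathcal E_P,X)$. Stokes' formula gives (2).

If $\mathcal Z$ is not compact, use the cycle $c(P_0)-c(P_1)$. All the forms and homotopies involved have compact support, by locality. The terms of (14) with $k>0$ vanish pointwise after applying $I_{dx}$, and (15) applies to $f=P_0-P_1$. ∎

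## 6. Consequences

In this section $\mathcal M$ is compact, its odd bundle $E$ is oriented, and $\mathcal E$ is the trivial line bundle.

### 6.1 The Engeli–Amabel formula

Let $g$ be the parity automorphism. It preserves every Fedosov connection and every gauge transformation. Its fixed locus is $M$, the bundle $N$ is purely odd, and $g=-1$ on $N$. So $C=0$, and $\operatorname{tr}_g$ is evaluation at zero.

In a trivialized oriented Darboux chart, let $\Theta$ be the flat section corresponding to $\theta^1\cdots\theta^m$. Its restriction to $M$ is the volume element of the Clifford algebra $W(N)$. That element commutes with all even elements of $\mathcal W|_M$, so it does not depend on the trivialization. Flat sections are determined by their restrictions to $M$, as one sees in a trivialization. Hence the local sections glue to the volume element $\Theta\in A$ used in [A1].

In the Moyal algebra, the coefficient of $\theta^1\cdots\theta^m$ in $\Theta f$ is $f|_{\theta=0}$. Lemmas 5 and 1(4), with a partition of unity, therefore give

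$$\operatorname{Str}(\Theta f)=\operatorname{Str}_gf .$$

On a purely odd bundle $\operatorname{Ber}=\det^{-1}$, so the normal factor in (2) is

$${\det}^{1/2}\tfrac12(1+e^S)={\det}^{1/2}\cosh(S/2).$$

Now (2), with $X=0$ and $P=1$, together with (5) gives (1). On eigenvalues $\pm s_j$ and $\pm ir_k$ of $S$, the normal factor is $\prod\cosh(s_j/2)\prod\cos(r_k/2)$. This is Amabel's class $\widehat{BC}$.

### 6.2 The supertrace of the identity

By Rothstein's theorem [R], we may write $\mathcal M=\Pi E$ and $\omega=\omega_M+\nu+\omega_E$. Here $\omega_E$ is the metric of $E$ evaluated on $\nabla\theta$, and $\nu$ is the curvature of $E$, viewed as a 2-form quadratic in $\theta$. Let $\operatorname{Pf}(E)=\int e^\nu\,d^m\theta$ be the Pfaffian form of the curvature.

**Corollary.** If $m$ is odd, then $\operatorname{Str}1=0$. If $m$ is even, then
$$\operatorname{Str}1=(-\hbar)^{n-m/2}\int_M\widehat A(M)\,\widehat A(E)^{-1}\operatorname{Pf}(E)\,e^{-\Omega/\hbar}.$$

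*Proof.* Take $g=1$, $X=0$ and $P=1$ in (2). In each degree, the closed form $\widehat A_1(0)\,e^{-(\Omega-\omega)/\hbar}$ is cohomologous to the pullback $\alpha$ of its restriction to $M$. The restriction of $\widehat A_1(0)$ represents $\widehat A(M)\widehat A(E)^{-1}$.

The coframe $(dx,\nabla\theta)$ differs from $(dx,d\theta)$ by a unipotent matrix, and $\omega$ is block diagonal in it. Hence $\mathrm{vol}=(\omega_M+\nu)^n\,d^m\theta/n!$. Computing the Gaussian integral in this coframe, as in (5), gives

$$\oint\alpha\,e^{-\omega/\hbar}=(-\hbar)^n\int_M\alpha\,e^{-\omega_M/\hbar}\int e^{-\nu/\hbar}d^m\theta .$$

The last integral is $(-\hbar)^{-m/2}\operatorname{Pf}(E)$ for even $m$, and zero for odd $m$. ∎

### 6.3 An example detected only by odd symmetries

Let $k$ be odd. Let $G$ be the real form of the queer supergroup $Q(k)$ with even part $U(k)$, and let $\mathbb T\subset U(k)$ be a maximal torus. A generic even coadjoint orbit is $\mathcal M=G/\mathbb T$, of dimension $(k^2-k)\,|\,k^2$. Since $\mathbb T$ is compact, $\mathcal M$ has an invariant connection, and hence an invariant torsion-free symplectic connection.

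Theorem A applies with $g=1$, $P=1$, $\Omega=\omega$, and $X$ the generic element of $\operatorname{Lie}G$. The Berezin integral over $\mathcal M$ is odd, so both sides of (2) are odd in the variables $t^i$. They therefore vanish on the even subalgebra.

They do not vanish identically. The stabilizer has no odd part, so the $k^2$ odd functions $\mu_i$ are global odd coordinates. In $\operatorname{Str}e^{\hat\mu}$, the coefficient of the product of all the odd $t^i$ therefore has leading term

$$\pm\hbar^{-k^2}\int_{\mathcal M}\prod_{i\text{ odd}}\mu_i\ \mathrm{vol}\ne0 .$$

## 7. Proof of Theorem C

Choose even generators $x_1,\dots,x_{2n}$ of $\mathsf W$ in consecutive conjugate pairs, and orthogonal odd generators $\theta_1,\dots,\theta_m$. Let $\wedge$ denote graded antisymmetrization. The space $HH_{2n}(\mathsf W)$ is one-dimensional and is spanned by the normalized cycle

$$c=\theta_1\cdots\theta_m\otimes(x_1\wedge\dots\wedge x_{2n}).$$

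This follows from the known Weyl and Clifford cases and the Künneth formula [FFS, Ka, A1]. So a $2n$-cocycle $\tau$ is nontrivial exactly when $\tau(c)\ne0$.

### 7.1 Nonexistence for $n\ge1$ and $m\ge2$

Let $\tau$ be an invariant cocycle, which we may assume homogeneous. Let $V'$ be the span of $x_1,x_2,\theta_1,\theta_2$, and put $\mathfrak s=S^2V'\cong\mathfrak{osp}(2|2)$. The remaining generators supercommute with $\mathfrak s$. Hence

$$\phi(a,u\wedge v)=\tau\big(\theta_3\cdots\theta_m\,a\otimes(u\wedge v\wedge x_3\wedge\dots\wedge x_{2n})\big)$$

is an invariant pairing of $\mathfrak s$ with $\Lambda^2V'$. Its kernel in $\mathfrak s$ is an ideal.

As a module over $\mathfrak{sp}_2\subset\mathfrak s$,

$$\Lambda^2V'=\Lambda^2V'_0\oplus(V'_0\otimes V'_1)\oplus S^2V'_1$$

has only the weights $0$ and $\pm1$. The element $x_1^2$ has weight $2$, so it lies in the kernel.

The ideal generated by $x_1^2$ contains $\mathfrak{sp}_2$, and hence all $x_i\theta_j$ with $i,j\le2$. It therefore contains

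$$[x_1\theta_1,x_2\theta_2]=[x_1,x_2]\,\theta_1\theta_2 .$$

Thus $\tau(c)=\phi(\theta_1\theta_2,x_1\wedge x_2)=0$, and $\tau$ is a coboundary.

### 7.2 Existence

For $n=0$ take the Berezin integral. For $m=0$ take the cocycle of [FFS]. It remains to treat $m=1$.

Use the variables $\psi,\xi$ of §3.2 for the vector space $V$, with $\hbar=1$. Define odd derivations $\kappa$ and $\kappa_Y$, for $Y\in\mathfrak{osp}(V)$, by letting them vanish on $V$ and setting

$$\kappa\psi=\xi,\quad\kappa\xi=0,\qquad\kappa_Y\psi=0,\quad\kappa_Y\xi=Y\psi .$$

Both are divergence-free vector fields in the scalar variables. Put

$$\Phi(a_0\otimes\dots\otimes a_k)=\int_{\Delta^k}a_0\,e^{s_0\xi}[\psi,a_1]\,e^{s_1\xi}\cdots[\psi,a_k]\,e^{s_k\xi}\,ds.$$

This is a polynomial times $e^\xi$. We claim that

$$\kappa\Phi\equiv-\Phi b\pmod{y\text{-derivatives}},\qquad\kappa_Y\Phi=-\Phi\,\iota_{q(Y)}.\tag{16}$$

Since $\kappa[\psi,a]=[\xi,a]$, the first identity is the computation following (10). That computation uses cyclicity, which holds modulo $y$-derivatives by the proof of Lemma 1(1). The second identity follows from Duhamel's formula and $[\psi,q(Y)]=-Y\psi$.

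Because $m=1$, the components of $\psi$ are $2n$ odd variables $\psi^1,\dots,\psi^{2n}$ and a single even variable $z$. After rescaling $z$, the scalar $Q=\frac12[\psi,\psi]$ has the form $z^2+\varpi$, with $\varpi$ quadratic in the odd variables. Define

$$\Lambda(u)=\int d\psi^1\cdots d\psi^{2n}\ \operatorname*{Res}_{z=1}\ I_{y,\xi}\Big(\frac{\kappa Q}{Q-1}\,u\Big),$$

where the denominator is expanded in the nilpotent element $\varpi$.

The composite of the Berezin integral, the residue and $I_{y,\xi}$ kills all partial derivatives. It therefore kills the images of $\kappa$ and $\kappa_Y$. Moreover,

$$\kappa^2=0,\qquad(\kappa Q)^2=0,\qquad\kappa_YQ=0,\qquad\kappa_Y\kappa Q=[q(Y),Q]=0.$$

So the factor $\kappa Q/(Q-1)$ is killed by $\kappa$ and by $\kappa_Y$, and it does not depend on $y$. Consequently $\Lambda$ kills $y$-derivatives and the images of $\kappa$ and $\kappa_Y$. By (16), the restriction $\tau$ of $\Lambda\Phi$ to $2n$-chains is a basic normalized Hochschild cocycle.

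Finally we evaluate $\tau$ on $c$. The scalars $[\psi,x_i]$ form a basis of the span of the odd variables $\psi^j$. So $\Phi(c)$ is a nonzero multiple of $\psi^1\cdots\psi^{2n}\,\theta_1e^\xi$. The product of all the $\psi^j$ annihilates $\varpi$ and $\kappa\varpi$, so the residue reduces to

$$\operatorname*{Res}_{z=1}\frac{2z\,\kappa z}{z^2-1}=\kappa z .$$

Up to a nonzero constant, $\kappa z$ is the odd component of $\xi$, which is paired with $\theta_1$ in the Gaussian. Hence $I_{y,\xi}(\kappa z\,\theta_1e^\xi)\ne0$, and $\tau(c)\ne0$. ∎
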